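\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\Z}{{\mathbf Z}}

\begin{document}

\begin{center}
{\bfseries Baumslag--Solitar Groups in the Higher Dimensional Thompson Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section{Introduction}

Brin introduced the groups \(nV\) in \cite{brin}. The group \(nV\) acts on a
product of \(n\) Cantor sets by homeomorphisms that locally replace a prefix of
each coordinate, and \(1V\) is Thompson's group \(V\). Brin told \(2V\) from
\(V\) by dynamics. An element of \(V\) is governed by finitely many attractors
and repellers, while \(2V\) contains the baker's map, which passes letters from
one coordinate to the other forever.

The tame dynamics of \(V\) restricts its subgroups. Cyclic subgroups of \(V\)
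are undistorted \cite{centralizers}, and so the Baumslag--Solitar group
\[
BS(p,q)=\langle a,t\mid ta^pt^{-1}=a^q\rangle
\]
can embed in \(V\) only when \(|p|=|q|\). See also \cite{rover} and
\cite{obstructions}.

Part of this restriction is known to disappear in higher dimensions. Callard
and Salo \cite{cs} found an element of infinite order in \(2V\) whose \(N\)-th
power has word length \(O(\log^4N)\). Their short words come from a computation
with a Turing machine, and not from a Baumslag--Solitar relation. Kojima and
Sheng \cite{ks} show that \(2V\) contains the additive rationals, and hence the
normal subgroup \(\Z[1/m]\) of \(BS(1,m)\). As far as we know, it has remained
open whether any \(nV\) contains a group \(BS(p,q)\) with \(|p|\ne|q|\). It has
also remained open whether any \(nV\) has an element of infinite order whose
powers have logarithmic length.

We answer both questions. We show that \(3V\) contains \(BS(1,m)\) for every
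\(m\ge2\) (Theorem \ref{Solvable}), and more generally that it contains
\(BS(p,q)\) whenever \(p\) divides \(q\) and \(|p|\ne|q|\) (Theorem
\ref{General}). Thus every \(nV\) with \(n\ge3\) has an element of infinite
order whose \(N\)-th power has length \(O(\log N)\), which is the slowest
growth possible. In \(2V\) the same construction lowers the bound of \cite{cs}
to \(O(\log^2N)\) (Theorem \ref{TwoV}). We do not decide whether \(2V\) itself
contains \(BS(1,2)\).

The group \(BS(1,m)\) acts on the \(m\)-adic numbers, with \(a\) adding one and
\(t\) shifting the digits. The shift is a baker's map. The difficulty is with
the addition, since a carry can run arbitrarily far and an element of \(nV\)
sees only a bounded prefix of each coordinate. We deal with this by spreading
the digits over two coordinates. The digits that a carry runs across are kept
in one coordinate, and the digit that it finally changes is kept at the front
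of the other. A third coordinate holds the digits after the point.

Several ingredients are borrowed. The view of coordinates as stacks goes back
to Moore \cite{moore} and was applied to \(2V\) in \cite{bb}. Forcing elements
to commute by giving them separate coordinates is the method of \cite{bbm}. We
prepare the digits with the classical modular Gray code \cite{knuth}. Our use
of two coordinates was suggested by the embedding of the hyperbolic plane in a
product of two binary trees \cite{bds}, although we do not use that result. The
new ingredient is the family of maps in Section \ref{TwoDim}.

\section{Brick maps}

Maps act on the left. We let \(C\) be the set of infinite words in \(\{0,1\}\).
A \emph{complete code} is a finite set of finite words such that each element
of \(C\) has exactly one of them as a prefix. Complete codes of every positive
size exist.

\subsection{The groups \(nV\)}

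It is convenient to allow a finite, non-empty set \(L\) of labels. A
\emph{brick} in \(L\times C^n\) is a set
\(\{l\}\times u_1C\times\cdots\times u_nC\), where the \(u_i\) are finite
words. A \emph{brick map} is a map whose domain is a finite disjoint union of
bricks, on each of which it has the form
\[
(l,u_1X_1,\ldots,u_nX_n)\longmapsto(l',v_1X_1,\ldots,v_nX_n).
\]
Compositions of brick maps are brick maps, and so are inverses of injective
brick maps.

The bijective brick maps of \(C^n\) form the group \(nV\). To recover the pairs
of patterns used in \cite{brin}, cut the domain into a fine grid, and then cut
each brick of that grid so that the images form a grid.

Labels give nothing new. If we index a complete code by \(L\) and write the
code word of the label in front of the first coordinate, then the bijective
brick maps of \(L\times C^n\) become the elements of \(nV\). Also, \(nV\)
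embeds in \((n+1)V\) by ignoring the last coordinate.

We use two published facts. The groups \(nV\) are finitely generated
\cite{brin,hm}, and \(2V\) is simple \cite[Theorem 1]{brin}. We write \(|g|\)
for word length with respect to a fixed finite generating set.

\subsection{Partitioning families}

A \emph{partitioning family} on \(L\times C^n\) is a finite family of injective
brick maps from \(L\times C^n\) to itself whose images partition
\(L\times C^n\). If \((f_i)\) is such a family and \(i\mapsto i'\) permutes its
indices, then the rule \(hf_i=f_{i'}\) defines a bijective brick map \(h\).

\section{Registers}

From now on \(m\ge2\) is fixed. A \emph{digit} is an element of
\(D=\{0,1,\ldots,m-1\}\), and digits are added modulo \(m\).

\subsection{The definition}

A \emph{register of dimension \(n\)} is a space \(R=L\times C^n\) with a
partitioning family \((\mu_d)_{d\in D}\) and a bijective brick map \(\alpha\)
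such that
\begin{equation}\label{Reg}
\alpha\mu_d=\mu_{d+1}\quad(d\ne m-1),\qquad\qquad
\alpha\mu_{m-1}=\mu_0\alpha.
\end{equation}
These are the relations satisfied by \(x\mapsto mx+d\) and \(x\mapsto x+1\) on
the \(m\)-adic integers.

\begin{lemma}\label{Basic}
In a register, \(\alpha^m\mu_d=\mu_d\alpha\) for every digit \(d\), and
\(\alpha\) has no periodic point.
\end{lemma}

\begin{proof}
From \eqref{Reg} we get \(\alpha^{m-d}\mu_d=\mu_0\alpha\) and
\(\alpha^d\mu_0=\mu_d\), which give the first claim.

Suppose that \(k\ge1\) is least such that \(\alpha^k\) fixes some point, and
write that point as \(\mu_d(u)\). Since \(\alpha^k\) carries \(\mu_d(R)\) onto
\(\mu_{d+k}(R)\), the number \(m\) divides \(k\). Then
\(\mu_d\alpha^{k/m}(u)=\alpha^k\mu_d(u)=\mu_d(u)\). Thus \(\alpha^{k/m}\) fixes
\(u\), contrary to the choice of \(k\).
\end{proof}

The analysis in \cite[Section 10]{brin} shows that every element of \(V\) has a
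periodic point. So there is no register of dimension 1. We will build one of
dimension 2.

\subsection{Changing one digit at a time}

Adding one to an \(m\)-adic integer with digits \(x_0,x_1,\ldots\) can change
many digits, but it changes at most one of the differences \(x_i-x_{i+1}\). If
\(x_0\ne m-1\), then the first difference goes up by one. If \(x_0=m-1\), then
the difference that goes up is the one just after the first non-zero
difference. In the next lemma, \(\pi_d\) should be thought of as putting a new
difference \(d\) at the front, and \(\beta\) as the second of these operations.

\begin{lemma}\label{Gray}
Suppose that \((\pi_d)_{d\in D}\) is a partitioning family on \(C^n\), and that
\(\beta\in nV\) satisfies
\begin{equation}\label{Carry}
\beta\pi_0=\pi_0\beta,\qquad\qquad
\beta\pi_e\pi_d=\pi_e\pi_{d+1}\quad(e,d\in D,\ e\ne0).
\end{equation}
Then there is a register of dimension \(n\) with label set \(D\).
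\end{lemma}

\begin{proof}
Define \(\gamma\in nV\) by \(\gamma\pi_d=\pi_{d+1}\). The images of the
\(\pi_d\) cover \(C^n\), so \eqref{Carry} gives \(\beta\pi_e=\pi_e\gamma\) for
\(e\ne0\). On \(R=D\times C^n\), let
\[
\mu_d(x,y)=(d,\pi_{d-x}y),\qquad\qquad
\alpha(x,y)=\begin{cases}(x+1,\gamma y),&x\ne m-1,\\
(0,\beta y),&x=m-1.\end{cases}
\]
The map \(\mu_d\) is a bijection from \(R\) to \(\{d\}\times C^n\), so the
\(\mu_d\) form a partitioning family. The map \(\alpha\) is a bijective brick
map.

If \(d\ne m-1\), then
\(\alpha\mu_d(x,y)=(d+1,\pi_{d+1-x}y)=\mu_{d+1}(x,y)\). In the remaining case,
\[
\alpha\mu_{m-1}(x,y)=(0,\beta\pi_{-1-x}y)=
\begin{cases}(0,\pi_{-1-x}\gamma y)=\mu_0(x+1,\gamma y),&x\ne m-1,\\
(0,\pi_0\beta y)=\mu_0(0,\beta y),&x=m-1.\end{cases}
\]
Both lines equal \(\mu_0\alpha(x,y)\).
\end{proof}

\section{A register of dimension two}\label{TwoDim}

We write points of \(C^2\) as \((X,S)\). We will arrange for \(\pi_0\) to act
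only on \(X\) and for \(\beta\) to act only on \(S\), so that the first
relation in \eqref{Carry} is automatic.

In this section \(e,d,d',d''\) are non-zero digits unless we say otherwise, and
\(c,f\) are letters from \(\{0,1\}\).

\subsection{The maps \(\pi_d\)}

Choose a complete code consisting of words \(O_{e,f}\) and \(E_{e,d}\), one for
each choice of subscripts. Choose a second complete code consisting of a word
\(s\) and words \(P_{e,d}\). Define
\begin{align}
\pi_0(X,S)&=(0X,\ S),\label{R0}\\
\pi_e(0fX,\ S)&=(1X,\ O_{e,f}\,s\,S),\label{R1}\\
\pi_e(1X,\ O_{d,f}S)&=(1fX,\ E_{e,d}\,S),\label{R2}\\
\pi_e(1fX,\ E_{d,d'}S)&=(1X,\ O_{e,f}\,P_{d,d'}\,S).\label{R3}
\end{align}

We explain where these rules come from, although the proofs do not depend on
the explanation. A string of digits alternates between runs of zeros and runs
of non-zero digits. The coordinate \(X\) holds the lengths of the runs of zeros
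in unary, and \(S\) holds the other runs. A non-zero run begins with a word
\(O\) or \(E\) as its length is odd or even, continues with its remaining
digits in pairs \(P\), and ends with \(s\). An odd run absorbs one of the zeros
after it, and the subscript \(f\) says whether more zeros follow. Because of
this, the second digit of a run can be changed to zero or from zero without
disturbing \(X\).

\begin{lemma}\label{Partition}
The maps \(\pi_0,\ldots,\pi_{m-1}\) form a partitioning family on \(C^2\).
\end{lemma}

\begin{proof}
Fix \(e\). The bricks on the left of \eqref{R1} cover \(0C\times C\). Those on
the left of \eqref{R2} and \eqref{R3} cover \(1C\times C\), because the words
\(O\) and \(E\) form a complete code. These bricks are pairwise disjoint, so
\(\pi_e\) is a brick map defined on all of \(C^2\).

Now let \(e\) vary. The words \(s\) and \(P\) form a complete code, so the
bricks on the right of \eqref{R1} and \eqref{R3} partition the union of the
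sets \(1C\times O_{e,f}C\). The bricks on the right of \eqref{R2} partition the
union of the sets \(1C\times E_{e,d}C\). Together they partition
\(1C\times C\). The image of \(\pi_0\) is \(0C\times C\).
\end{proof}

\subsection{Two steps at a time}

A single \(\pi_e\) can reach past the first letter of \(X\). The point of the
construction is that \(\pi_e\) followed by nothing is the only way to see this:
after a second step the effect is undone.

\begin{lemma}\label{Pairs}
There is a partitioning family \((r_{e,d})\) on \(C\), indexed by the non-zero
digits \(e\) and all digits \(d\), such that
\[
\pi_e\pi_d(cX,S)=(1X,\ r_{e,d}(cS)).
\]
\end{lemma}

\begin{proof}
We compute, with \(d\ne0\) in the last three lines:
\begin{alignat*}{2}
\pi_e\pi_0(fX,S)&=\pi_e(0fX,\,S)&&=(1X,\ O_{e,f}\,s\,S),\\
\pi_e\pi_d(0fX,S)&=\pi_e(1X,\,O_{d,f}\,s\,S)&&=(1fX,\ E_{e,d}\,s\,S),\\
\pi_e\pi_d(1X,O_{d',f}S)&=\pi_e(1fX,\,E_{d,d'}S)&&=(1X,\ O_{e,f}P_{d,d'}S),\\
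\pi_e\pi_d(1fX,E_{d',d''}S)&=\pi_e(1X,\,O_{d,f}P_{d',d''}S)&&=(1fX,\ E_{e,d}P_{d',d''}S).
\end{alignat*}
In each line, the first letter of the first coordinate is replaced by 1. The
rest of that coordinate is unchanged and has no effect on the second
coordinate. So the formula holds with
\begin{alignat*}{2}
r_{e,0}(fS)&=O_{e,f}\,s\,S,\qquad\qquad&
r_{e,d}(1O_{d',f}S)&=O_{e,f}P_{d,d'}S,\\
r_{e,d}(0S)&=E_{e,d}\,s\,S,&
r_{e,d}(1E_{d',d''}S)&=E_{e,d}P_{d',d''}S.
\end{alignat*}
Each \(r_{e,d}\) is defined on all of \(C\). The prefixes on the right are the
products of a word of the first code with a word of the second code, and each
product occurs once. These products form a complete code, so the \(r_{e,d}\)
form a partitioning family.
\end{proof}

\subsection{The carry}

Define \(\theta\in V\) by \(\theta r_{e,d}=r_{e,d+1}\), where \(e\ne0\) and
\(d\) is any digit. Let
\[
\beta(X,S)=(X,\theta S).
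\]
Then \(\beta\) commutes with \(\pi_0\) by \eqref{R0}, and Lemma \ref{Pairs}
gives \(\beta\pi_e\pi_d=\pi_e\pi_{d+1}\) for \(e\ne0\) and all \(d\). Thus
\eqref{Carry} holds. From Lemmas \ref{Gray} and \ref{Partition} we have the
following.

\begin{prop}\label{Exists}
For every \(m\ge2\), there is a register of dimension 2.
\end{prop}

\subsection{The case \(m=2\)}

Here 1 is the only non-zero digit, and we can take \(O_{1,f}=0f\),
\(E_{1,1}=1\), \(s=0\) and \(P_{1,1}=1\). The map \(\pi_1\) is
\[
(0fX,S)\mapsto(1X,0f0S),\qquad
(1X,0fS)\mapsto(1fX,1S),\qquad
(1fX,1S)\mapsto(1X,0f1S),
\]
and \(\theta\) is the involution that exchanges the prefixes
\[
000\leftrightarrow10,\qquad 01000\leftrightarrow001,\qquad
01001\leftrightarrow011,\qquad 0101\leftrightarrow11.
\]

\section{The groups \(BS(1,m)\)}

Let \(R\) be a register of dimension 2, and let \(c_0,\ldots,c_{m-1}\) be a
complete code. On \(R\times C\), define
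\[
a(u,F)=(\alpha u,F),\qquad\qquad t(u,c_dF)=(\mu_du,F).
\]
Both are bijective brick maps, so we can regard them as elements of \(3V\). The
element \(t\) is a baker's map that moves one digit from the third coordinate
into the register. By Lemma \ref{Basic},
\[
ta(u,c_dF)=(\mu_d\alpha u,F)=(\alpha^m\mu_du,F)=a^mt(u,c_dF).
\]
This gives a homomorphism from \(BS(1,m)=\Z[1/m]\rtimes\Z\) to \(3V\).

A non-trivial normal subgroup of \(BS(1,m)\) meets \(\Z[1/m]\) non-trivially,
since an element outside \(\Z[1/m]\) has a non-trivial commutator with \(a\).
Every non-trivial element of \(\Z[1/m]\) is conjugate to a non-zero power of
\(a\). The image of \(a\) has infinite order by Lemma \ref{Basic}, so the
homomorphism is injective. This proves our main result.

\begin{thm}\label{Solvable}
For every \(m\ge2\) and every \(n\ge3\), the group \(BS(1,m)\) embeds in
\(nV\).
\end{thm}

\begin{cor}
For \(n\ge3\), the group \(nV\) has an element \(a\) of infinite order with
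\(|a^N|=O(\log N)\).
\end{cor}

\begin{proof}
Take \(m=2\) and apply \(a^{2N+\epsilon}=a^\epsilon ta^Nt^{-1}\) repeatedly,
with \(\epsilon\in\{0,1\}\).
\end{proof}

No element of infinite order has \(|a^N|=o(\log N)\), because balls in a
finitely generated group grow at most exponentially.

\section{The groups \(BS(p,q)\)}

For the non-solvable groups, the third coordinate will hold an infinite normal
form. We use the normal form for HNN extensions and Britton's lemma as they are
given in \cite[Section IV.2]{ls}. For \(BS(p,q)\), Britton's lemma says that a
word involving \(t\) is non-trivial if it has no subword \(ta^kt^{-1}\) with
\(p\mid k\) and no subword \(t^{-1}a^kt\) with \(q\mid k\).

Until Section \ref{Signs}, we assume that \(p\ge2\) and \(q=pm\).\subsection{A slower register}

Let \(R\) be a register of dimension 2. On \(W=\{0,\ldots,p-1\}\times R\),
define \(A(i,u)=(i+1,u)\) for \(i<p-1\), and \(A(p-1,u)=(0,\alpha u)\). Let
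\[
W_p=\{0\}\times R,\qquad W_q=\{0\}\times\mu_0(R),\qquad
\phi(0,u)=(0,\mu_0u).
\]
Then \(\phi\) is a bijective brick map from \(W_p\) to \(W_q\). The sets
\(A^iW_p\) with \(0\le i<p\) partition \(W\). So do the sets \(A^jW_q\) with
\(0\le j<q\), because \(A^{pd+i}(0,\mu_0u)=(i,\mu_du)\). The map \(A^p\)
preserves \(W_p\), and Lemma \ref{Basic} gives
\begin{equation}\label{Phi}
\phi A^p=A^q\phi\quad\hbox{on }W_p.
\end{equation}

\subsection{Infinite normal forms}

Take letters \(x_i\) for \(0\le i<p\) and \(y_j\) for \(0\le j<q\). They stand
for \(ta^i\) and \(t^{-1}a^j\). Call a word in these letters \emph{reduced} if
it has no subword \(x_0y_j\) or \(y_0x_i\). Moving powers of \(a\) to the left
writes every element of \(BS(p,q)\) as \(a^Nw\), with \(w\) a finite reduced
word.

Let \(\Omega\) be the set of infinite reduced words. Encode the first letter of
such a word by a complete code indexed by all the letters. Encode each later
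letter by a complete code indexed by the letters that may follow its
predecessor. Every letter has at least two possible successors, so this
identifies \(\Omega\) with \(C\). Adding or removing a first letter affects
only the code words of the first two letters. Thus these operations are brick
maps where they are defined.

\subsection{The action}

On \(W\times\Omega\), let \(a(z,\omega)=(Az,\omega)\). For \(v\in W_p\), let
\begin{alignat*}{2}
t(A^iv,\ \omega)&=(\phi v,\ x_i\omega)&\qquad&\hbox{if \(x_i\omega\) is reduced},\\
t(v,\ y_j\omega)&=(A^j\phi v,\ \omega)&&\hbox{if \(y_j\omega\) is reduced}.
\end{alignat*}
The second rule applies to exactly those points that the first rule omits. The
image of the first rule consists of the pairs \((z,\omega)\) in which
\(z\in W_q\) and \(\omega\) begins with some \(x_i\), and the image of the
second rule is the complement. Each rule is injective. So \(a\) and \(t\) are
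bijective brick maps, and we can regard them as elements of \(3V\).

\begin{lemma}\label{Faithful}
These maps define a faithful action of \(BS(p,q)\).
\end{lemma}

\begin{proof}
Applying \(a^p\) first replaces \(v\) by \(A^pv\) in either rule. So
\eqref{Phi} gives \(ta^p=a^qt\), and we have an action.

Let \(g=a^Nw\) be non-trivial, with \(w\) reduced of length \(k\). If \(k=0\),
then \(g\) acts non-trivially by Lemma \ref{Basic}. Suppose that \(k>0\).
Whenever the words on the right are reduced, the rules give
\[
ta^i\bigl((0,u),\omega\bigr)=\bigl((0,\mu_0u),x_i\omega\bigr),\qquad
t^{-1}a^j\bigl((0,\mu_0u),\omega\bigr)=\bigl((0,u),y_j\omega\bigr).
\]
Choose \(u\in\mu_0^k(R)\), and choose a non-periodic \(\omega\) such that
\(w\omega\) is reduced. We can apply the formulas above to the letters of \(w\)
one at a time, from right to left. They show that the \(\Omega\) coordinate of
\(g((0,u),\omega)\) is \(w\omega\), which differs from \(\omega\).
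\end{proof}

\subsection{The remaining parameters}\label{Signs}

To change the sign of \(q\), let \(a\) and \(t\) be as above. On
\(\{1,-1\}\times(W\times\Omega)\), put
\[
a'(\epsilon,z)=(\epsilon,a^\epsilon z),\qquad\qquad
t'(\epsilon,z)=(-\epsilon,tz).
\]
Then \(t'(a')^p(t')^{-1}=(a')^{-q}\). A word in \(a'\) and \(t'\) acts on the
second component of \((1,z)\) as the same word in \(a\) and \(t\), with some of
the exponents of \(a\) negated. Negating exponents preserves the hypothesis of
Britton's lemma. So this action of \(BS(p,-q)\) is faithful by Lemma
\ref{Faithful}.

For any non-zero \(p\) and \(q\), we have \(BS(p,q)=BS(-p,-q)\). Britton's
lemma also shows that \(a\mapsto a^2\), \(t\mapsto t\) embeds \(BS(p,q)\) in
\(BS(2p,2q)\). These facts remove the assumption \(p\ge2\), and we have proved
the following.

\begin{thm}\label{General}
Let \(p\) and \(q\) be non-zero integers such that \(p\) divides \(q\) and
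\(|p|\ne|q|\). Then \(BS(p,q)\) embeds in \(nV\) for every \(n\ge3\).
\end{thm}

\section{Distortion in \(2V\)}

In \(2V\) there is no spare coordinate, so digits removed from the register
have to be stored in front of one of its own coordinates. We first measure the
cost of working behind them.

\subsection{Acting behind a prefix}

Define an endomorphism \(\lambda\) of \(2V\) by
\[
\lambda(g)(X,fS)=(X',fS'),\qquad\hbox{where }g(X,S)=(X',S').
\]
Thus \(\lambda^j(g)\) acts as \(g\) while skipping the first \(j\) letters of
the second coordinate.

\begin{lemma}\label{Linear}
For each \(g\in2V\), we have \(|\lambda^j(g)|=O(j)\) as \(j\to\infty\).
\end{lemma}

\begin{proof}
The elements with this property form a subgroup \(K\). We find two kinds of
elements in \(K\). In what follows, \(u\) and \(u'\) are words of a fixed
length \(\ell\ge0\).

Suppose that \(g(uX,S)=(u'X,S')\), where \(u'\) and \(S'\) depend only on \(u\)
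and \(S\). Let \(b_\ell(uX,fS)=(ufX,S)\), a variant of the baker's map. Then
\(\lambda^j(g)=b_\ell^{-j}gb_\ell^j\), so \(g\in K\).

Next suppose that \(g(X,uS)=(X',u'S)\), where \(X'\) and \(u'\) depend only on
\(X\) and \(u\). Let \(h_j(X,wuS)=(X,uwS)\) for words \(w\) of length \(j\).
Then \(\lambda^j(g)=h_j^{-1}gh_j\). The element \(h_1\) ignores the first
coordinate, so \(\lambda^i(h_1)=b_0^{-i}h_1b_0^i\). Therefore
\[
h_j=h_1\lambda(h_1)\cdots\lambda^{j-1}(h_1)=(h_1b_0^{-1})^jb_0^j,
\]
and again \(g\in K\).

Now consider the transposition \((B\ B')\) of disjoint bricks
\(B=u_1C\times u_2C\) and \(B'=v_1C\times v_2C\). Subdividing the bricks writes
it as a product of transpositions for which all four words have length at least
2, so assume that they do. Choose \(B''=w_1C\times w_2C\) with \(w_1\) as long
as \(u_1\) and \(w_2\) as long as \(v_2\). Take the prefix of length 2 of
\(w_1\) to be different from those of \(u_1\) and \(v_1\), so that \(B''\)
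misses \(B\) and \(B'\). Then \((B\ B'')\) is of the first kind,
\((B''\ B')\) is of the second kind, and
\[
(B\ B')=(B\ B'')(B''\ B')(B\ B'').
\]
Thus \(K\) contains every transposition of bricks.

A conjugate of such a transposition is a product of transpositions of smaller
bricks. So the transpositions generate a non-trivial normal subgroup. Since
\(2V\) is simple, \(K=2V\).
\end{proof}

\subsection{Short words for powers}

Take \(m=2\), and absorb the label of the register of Proposition \ref{Exists}
into the first coordinate. Now \(\alpha\) is an element of \(2V\) of infinite
order. Define \(\tau\in2V\) by \(\tau\mu_d(X,S)=(X,dS)\). Lemma \ref{Basic}
says that \(\tau\alpha^2\tau^{-1}=\lambda(\alpha)\). Hence, for
\(\epsilon\in\{0,1\}\),
\[
\lambda^j(\alpha^{2N+\epsilon})=
\lambda^j(\alpha)^\epsilon\,\lambda^j(\tau)^{-1}\,
\lambda^{j+1}(\alpha^N)\,\lambda^j(\tau).
\]
Applying this once for each binary digit of \(N\) gives
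\[
|\alpha^N|\le\sum_{0\le j\le\log_2N}
\bigl(|\lambda^j(\alpha)|+2|\lambda^j(\tau)|\bigr).
\]
With Lemma \ref{Linear}, this gives our last result.

\begin{thm}\label{TwoV}
The group \(2V\) has an element \(\alpha\) of infinite order with
\(|\alpha^N|=O(\log^2N)\).
\end{thm}

\section{The scope of the theorems}

For the groups in Theorem \ref{General}, the least \(n\) for which there is an
embedding in \(nV\) is now known to be 2 or 3. We do not know which. Our
construction cannot be shortened by using a smaller register, since there is no
register of dimension 1. In \(2V\) it gives only that \(\alpha^2\) is conjugate
to two copies of \(\alpha\) side by side. The third coordinate is what makes
two copies conjugate to one.

The hypothesis that \(p\) divides \(q\) lets the stable letter act by adding or
removing one digit. We have no result on \(BS(2,3)\), or on the integral
Heisenberg group.

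The corresponding embedding question for automorphism groups of shifts is
studied in \cite{cfkp}. Our theorems do not answer it. The passage from Turing
machines to cellular automata used in \cite{cs} applies to machines with one
tape, and our maps need three stacks.

\end{document}
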